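# Exact Singularities of the Angular Intensity Correlation Functions $C^{(1)}$ and $C^{(10)}$ for s-Polarized Light Scattered from a One-Dimensional Dielectric Interface of Arbitrary Roughness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the envelopes of $C^{(1)}$ and $C^{(10)}$ for a one-dimensional Gaussian random interface between two lossless dielectrics, with no restriction on the height, slope or contrast. Away from the critical angles, we determine the singular part of their second derivatives exactly. The memory and reciprocal memory features always have the form $\nu^2\ln|\nu|$, where $\nu$ is the wavenumber offset. Their coefficient is strictly positive, and is a sum of products of mean diffuse intensities at grazing angles. Satellites of these features can occur at the difference of the two bulk wavenumbers. The envelope of $C^{(10)}$ is twice continuously differentiable for incidence from the rarer medium, but need not be for incidence from the denser one.

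## 1. Introduction

The speckle correlations of a long random surface consist of the memory-effect term $C^{(1)}$, first found for volume disorder [1], and the term $C^{(10)}$ [2]. Both envelopes have been measured on gold [3]. Simonsen, Maradudin and Leskova [4] calculated them for a weakly rough dielectric interface by linearizing the scattering potential and summing ladder and maximally crossed diagrams. At low contrast they found memory and reciprocal memory peaks in $C^{(1)}$, which they attributed to lateral waves [5,6]. They saw no structure in $C^{(1)}$ for a vacuum–dielectric interface, and none in $C^{(10)}$ in either case.

Later work related $C^{(10)}$ to non-circular speckle statistics and treated rougher metal surfaces by simulation [7]. The Yoneda peaks at the critical angle were explained in first-order perturbation theory [8]. Rigorous results on speckle correlations are available in paraxial scalings, for interfaces [9] and for volumes [10], but these do not describe lateral waves. To our knowledge, the shape of the lateral-wave features has not been determined beyond such approximations.

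In this paper we determine it directly from the Helmholtz equation, to all orders in the roughness. Our main result, Eq. (5.3), gives the position, form and coefficient of every singularity in the curvature of the envelopes away from the critical angles. It has three consequences.

1. The memory, reciprocal memory and backscattering singularities exist for **every** nonzero roughness and contrast. Their strengths are fixed, with no free parameter, by grazing-angle intensities (Section 6).
2. For weak roughness each memory feature has two satellites of the opposite sign (Section 8).
3. The absence of structure in $C^{(10)}$ holds at any roughness for incidence from the rarer medium, in the sense of continuous curvature. It fails for incidence from the denser medium (Sections 7 and 8).

The method is to cut off the Green's function at a range $\ell$ and compute the change in the envelopes as $\ell$ grows. The expansion parameter is $1/\ell$, so the roughness need not be small.

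## 2. The Scattering System

Write $r=(x,z)$. Medium $0$ fills $z>\zeta(x)$ and medium $1$ fills $z<\zeta(x)$. Their dielectric constants $\epsilon_0\ne\epsilon_1$ are positive, and we set
$$\kappa_j=\sqrt{\epsilon_j}\,\omega/c,\qquad v=\kappa_1^2-\kappa_0^2,\qquad \Delta=\kappa_1-\kappa_0 .$$
The electric field of s-polarized light satisfies
$$(\nabla^2+\kappa_{\rm pl}^2+V)E=0,\qquad V=v\,(\mathbf 1_{z<\zeta(x)}-\mathbf 1_{z<0}),\tag{2.1}$$
where $\kappa_{\rm pl}(z)$ is the wavenumber of the planar system.

The profile is the convolution of Gaussian white noise with a real, even Schwartz function $\phi$. Its covariance is $B=\phi*\phi=\delta^2W$. We assume $\hat\phi=\delta\sqrt g>0$, where $g$ is the power spectrum. This includes the Gaussian $W$ of Ref. [4], with any rms height $\delta>0$ and any correlation length. A sample of length $L$ has this profile on $0<x<L$ and is flat elsewhere.

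We write $\mathrm{Cov}(U,U')=\langle UU'\rangle-\langle U\rangle\langle U'\rangle$, without complex conjugation.

## 3. Scattering Theory

We first take any measurable profile with $|\zeta|\le H$, $H\ge1$, and work in the strip $|z|\le H$. The notation $F\lesssim F'$ means $|F|\le CH^CF'$, with constants independent of the profile. Remainders $O(\cdot)$ in Sections 3.1, 3.3 and 5.1–5.3 have the same meaning. Put
$$w(x)=\big(1+\ln_+(1/|x|)\big)(1+|x|)^{-3/2},$$
so that $w*w\le Cw$.

### 3.1 The planar interface

Let $\alpha_j(p)=(\kappa_j^2-p^2)^{1/2}$, with nonnegative real and imaginary parts, and let $\beta=\alpha_0+\alpha_1$. Let $\Phi_0(z)$ and $\Phi_1(z)$ be the solutions of the planar problem equal to $e^{i\alpha_0z}$ for $z>0$ and to $e^{-i\alpha_1z}$ for $z<0$, respectively. The outgoing planar Green's function $G_0$ has the transform
$$\hat G_0(p;z,z')=i\Phi_0(z_>)\Phi_1(z_<)/\beta .$$

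A *channel* is a pair $a=(j,k)$ with $|k|\le\kappa_j$. Its planar field is
$$u_a(r)=e^{ikx}\Phi_{1-j}(z)/\beta(k).\tag{3.1}$$
This is the field of a wave incident from medium $j$ with amplitude $1/(2\alpha_j)$. It remains finite at grazing incidence, and $u_a\lesssim1$. We use the following conventions.

- A star on a channel denotes complex conjugation of its fields and Green's functions. We put $s_a=1$ for unstarred channels, $s_a=-1$ for starred ones, and $p_a=s_ak$.
- The channel $-a$ is $(j,-k)$, with the same star as $a$. A bare wavenumber $k$ denotes $(0,k)$.
- A channel is *regular* if $|k|\ne\kappa_0,\kappa_1$.
- The *grazing* channels are $\gamma=(j,\sigma\kappa_j)$ with $\sigma=\pm1$. For them we put $\sigma_\gamma=\sigma$ and $c_\gamma=(\kappa_j/2\pi)^{1/2}e^{3\pi is_\gamma/4}$.

With $X=x-x'$, we have $G_0\lesssim w(X)$ and $\partial_zG_0\lesssim w(X)(1+|r-r'|^{-1})$. For $|X|\ge1$,
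$$G_0(r,r')=|X|^{-3/2}\sum_{\sigma_\gamma=\operatorname{sgn}X}c_\gamma\,u_\gamma(r)u_{-\gamma}(r')+O(|X|^{-5/2}),\tag{3.2}$$
and the same expansion holds after one $z$-derivative. The sum is over the two unstarred grazing channels of the given direction.

These are the usual lateral waves [5], but we need the dependence on $H$. For $z,z'>0$,
$$\hat G_0=\tfrac12\int_{|z-z'|}^{z+z'}e^{i\alpha_0y}dy+\frac{i}{\beta}e^{i\alpha_0(z+z')}.$$
The case $z,z'<0$ is similar, and $\hat G_0=ie^{i\alpha_0z-i\alpha_1z'}/\beta$ for $z>0>z'$. For real $p$, derivatives with respect to $\alpha_j$ therefore grow only polynomially with $H$. At large $|p|$ the $N$th $p$-derivative is bounded by $C_N|p|^{-1-N}$. That region gives the logarithm in $w$ and otherwise decays faster than any power of $X$.

The only singular points are $p=\pm\kappa_j$. There $\hat G_0$ is analytic in $\alpha_j$, with odd part
$$-i\alpha_j\Phi_{1-j}(z)\Phi_{1-j}(z')/(\alpha_{1-j}^2-\alpha_j^2).$$
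Expand to a finite order in $\alpha_j$. Even powers are smooth in $p$, and odd powers beyond the first contribute $O(|X|^{-5/2})$. The inverse transform of $\alpha_j$ is $\kappa_jH_1^{(1)}(\kappa_j|X|)/(2|X|)$, which gives Eq. (3.2). The same argument applies to $\partial_z\hat G_0$, and the short-distance gradient bound is the usual interior elliptic estimate.

### 3.2 Solvability

We use Rellich identities, as is standard for penetrable layers [11]. Assume $v>0$; otherwise reflect $z$. Let $F-VG_0F=f$ in $L^2$ of the strip, and put $E=G_0F$. Then $E$ is outgoing, has two square-integrable derivatives, and solves Eq. (2.1) with right side $-f$.

Let $\hat E_0$ and $\hat E_1$ be its transforms on $z=H$ and $z=-H$, and put
$$b_j=2\!\int\!\frac{dp}{2\pi}(\operatorname{Re}\alpha_j)^2|\hat E_j|^2,\qquad Z=\int|E(x,\zeta(x))|^2dx,\qquad \mathcal N=\|E\|+\|\partial_zE\|.$$
Multiplying the equation by $E^*$, by $\partial_zE^*$ and by $z\partial_zE^*+E^*/2$, and integrating, gives in turn
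$$b_0+b_1\le C\|f\|\mathcal N,\qquad vZ\le b_1+2\|f\|\mathcal N,$$
$$2\|\partial_zE\|^2\le H(b_0+b_1+vZ)+CH\|f\|\mathcal N .$$
Since $\|E\|^2\le4HZ+8H^2\|\partial_zE\|^2$, it follows that $\mathcal N\le CH^3\|f\|$.

Thus $1-VG_0$ is bounded below. Its transpose $1-G_0V$ is injective, because $E=G_0VE$ implies $(1-VG_0)VE=0$. Both operators are therefore invertible, with inverses of norm $\lesssim1$.

Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi_\ell(X)=\chi(X/\ell)$ and $G_\ell=\chi_\ell G_0$. Since $\|G_\ell-G_0\|\lesssim\ell^{-1/2}$, the operators
$$K=(1-G_\ell V)^{-1}=1+GV,\qquad G=KG_\ell$$
have norm $\lesssim1$ once $\ell$ exceeds a fixed power of $2H$. The kernel of $G$ is symmetric. The value $\ell=\infty$ gives the physical problem.

### 3.3 Lateral waves on a rough interface

We now show that the total fields $\psi_a=Ku_a$ are $\lesssim1$, that $G\lesssim w(X)$, and that for $|X|\ge1$
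$$G(r,r')=\frac{\chi_\ell(X)}{|X|^{3/2}}\sum_{\sigma_\gamma=\operatorname{sgn}X}c_\gamma\,\psi_\gamma(r)\psi_{-\gamma}(r')+O(|X|^{-7/4}).\tag{3.3}$$
The decay bound is an instance of norm-controlled inversion [12]. We give a direct argument because it also yields the leading term.

Let $E=G(\cdot,r')$ with $x'=0$, and let $\mathcal N(R)$ be its $L^2$ norm over $|x|\ge R$. Take $\theta(x)=0$ for $|x|\le R/2$ and $\theta(x)=1$ for $|x|\ge R$, with slope $2/R$ in between. Then
$$(1-G_\ell V)\theta E=\theta G_\ell(\cdot,r')+[\theta,G_\ell]VE .$$
The commutator has kernel $\lesssim w(X)\min(1,|X|/R)$, and hence norm $\lesssim R^{-1/2}$. On sources in $|x|\le R/4$ it involves only distances $|X|\ge R/4$. Therefore
$$\mathcal N(R)\lesssim R^{-1}+R^{-1/2}\mathcal N(R/4)+R^{-1}\|E\|_{L^1(|x|\le R/4)}.$$
Bound the $L^1$ norm by the Cauchy–Schwarz inequality on dyadic intervals. Starting from $\mathcal N\lesssim1$, three iterations give $\mathcal N(R)\lesssim R^{-1/2}$, then $R^{-1}\ln R$, and then $R^{-1}$.

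Hence the measure $K(r,d\rho)=\delta_r(d\rho)+G(r,\rho)V(\rho)d\rho$ has total variation $\lesssim1$. Beyond horizontal distance $R$ from $r$, its variation is $\lesssim R^{-1/2}$ and its $L^2$ norm is $\lesssim R^{-1}$. In particular $\psi_a\lesssim1$.

Now let $R=|X|$ be large. Choose $\theta=1$ within $R/3$ of $x$ and $\theta=0$ within $R/3$ of $x'$, with slope at most $3/R$. Write $y,y'$ for the horizontal coordinates of $\rho,\rho'$. The identity $[\theta,G]=K[\theta,G_\ell]K^T$ gives
$$G(r,r')=\iint K(r,d\rho)\,[\theta(y)-\theta(y')]\,G_\ell(\rho,\rho')\,K(r',d\rho').$$
The region where both $|y-x|$ and $|y'-x'|$ exceed $R/6$ contributes $\lesssim R^{-1}R^{-1/2}R^{-1}$. Everywhere else the middle kernel is $\lesssim R^{-3/2}$. We may thus restrict both distances to at most $R^{1/2}$, at a cost $O(R^{-7/4})$.

In that region, insert Eq. (3.2) and replace the amplitude $\chi_\ell(y-y')|y-y'|^{-3/2}$ by its value at $X$. Restoring the full ranges of integration gives Eq. (3.3). At bounded distances, $G\lesssim w$ follows from $G=G_\ell+G_\ell VG$ and the Cauchy–Schwarz inequality. Finally, $\psi_a=u_a+G_\ell V\psi_a$ gives $\partial_z\psi_a\lesssim1$.

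### 3.4 Dependence on the profile

For two profiles bounded by $H$,
$$\psi_a-\psi_a'=G(V-V')\psi_a'\lesssim\int w(x-y)\,|\zeta(y)-\zeta'(y)|\,dy .\tag{3.4}$$
Analogous identities hold for $G$ and $K$. Flattening the profile beyond a distance $R$ from the observation points therefore changes these quantities, and their $z$-derivatives, by $\lesssim R^{-1/2}$.

Fix $\eta>0$ small enough that $C\eta<1/200$ for the finitely many exponents $C$ that occur below. Put $\|\zeta\|_\eta=\sup_x|\zeta(x)|(1+|x|)^{-\eta}$. If this norm is finite, Eq. (3.4) shows that the physical fields of the patches $|x|<2^N$ converge as $N\to\infty$. This defines $\psi_a$ for an unbounded profile. Summing the successive differences gives
$$|\psi_a(x,\zeta(x))-u_a(x,0)|\le C\|\zeta\|_\eta(1+\|\zeta\|_\eta)^C(1+|x|)^C.\tag{3.5}$$

For our random profile, $\zeta(x)(1+|x|)^{-\eta}$ is a centered Gaussian element of the separable Banach space $C_0(\mathbb R)$. Hence $\|\zeta\|_\eta$ has all moments, and it lies below any positive number with positive probability.

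## 4. The Correlation Function $C(q,k|q',k')$

For a finite sample and two channels with the same star, define
$$A_{ab}=\int u_aV\psi_b\,dr=A_{ba}.$$
The form of $\hat G_0$ shows that the roughness adds $2i[\alpha_0(q)\alpha_0(k)]^{1/2}A_{-q,k}$ to the scattering matrix $S(q|k)$. Replacing the channel $-q$ by $(1,-q)$, and $\alpha_0(q)$ by $\alpha_1(q)$, gives the transmitted amplitude. As in Refs. [4,7], we discard the coherent part and set
$$I(q|k)=\frac{\kappa_0}{L}|S-\langle S\rangle|^2,\qquad C(q,k|q',k')=\mathrm{Cov}\big(I(q|k),I(q'|k')\big).$$

Let $D_x$ denote the functional derivative with respect to the profile at $x$. The variation of $A_{ab}$ is $\int\psi_a\,\delta V\,\psi_b\,dr$, so
$$D_xA_{ab}=J_{ab}(x),\qquad J_{ab}(x)=v\,\psi_a\psi_b\big|_{(x,\zeta(x))}.$$
Let $\zeta_t=t\zeta+\sqrt{1-t^2}\,\zeta'$, where $\zeta'$ is an independent copy of $\zeta$. For differentiable functionals with square-integrable derivatives, the Gaussian covariance identity [13] states that
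$$\mathrm{Cov}(U,U')=\int_0^1\!dt\iint dx'dx''\,B(x'-x'')\,\big\langle D_{x'}U[\zeta]\;D_{x''}U'[\zeta_t]\big\rangle .\tag{4.1}$$
For several jointly Gaussian processes, $B$ is replaced by their covariance matrix.

For four channels on the infinite interface, we define
$$\tau(1,2;3,4)=\int_0^1T_t\,dt,\qquad T_t(1,2;3,4)=\int dx\,B(x)\,\big\langle J_{12}(x;\zeta)\,J_{34}(0;\zeta_t)\big\rangle .\tag{4.2}$$
These integrals converge by Eq. (3.5), for grazing channels as well. We write $P=p_1+p_2+p_3+p_4$.

### 4.1 The system at scale $\ell$

Put $H=\ell^\eta$, and let $\xi$ be the convolution of the same white noise with $\phi\chi_H$. Replace $\zeta$ by $h(\xi)=Hh_0(\xi/H)$, where $h_0$ is smooth, $|h_0|\le1$, and $h_0$ is the identity on $[-\frac12,\frac12]$. The new profile is stationary, is bounded by $H$, and has dependence range $4H$. Its difference from $\zeta$ at a point is *negligible*, by which we mean smaller than every power of $1/\ell$ in every moment.

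In this system we use the kernel $G_\ell$. The derivative $D$ is taken with respect to $\xi$, so $J$ acquires a factor $h'(\xi)$, and $B$ is the covariance of $\xi$. Let $T_t^\ell$ and $\tau^\ell$ be the resulting versions of Eq. (4.2).

Compare both systems with the patch $|x|<\ell$ by means of Eq. (3.4), and use $G_\ell-G_0\lesssim w\,\mathbf 1_{|X|>\ell}$. This gives, uniformly in $t$ and in all channels,
$$|T_t^\ell-T_t|\le C\ell^{-1/3}.\tag{4.3}$$
Changing a channel wavenumber by $k_\Delta$ changes $u_a$ by $\lesssim\min(1,|k_\Delta|^{1/2}+|k_\Delta x|)$, and hence changes $T_t^\ell$ by $\lesssim|k_\Delta|^{1/2}$. Taking $\ell=1/|k_\Delta|$ shows that $T_t$ and $\tau$ are Hölder continuous with exponent $1/3$.

### 4.2 The limit of a long sample

Take $\ell=L$ and apply Eq. (4.1) to a finite sample with the profile $h(\xi)$. By Eq. (3.4), the ends of the sample change the covariance by $\lesssim L^{1/2}$. Stationarity then gives
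$$\frac1L\mathrm{Cov}(A_{12},A_{34})=\tau(1,2;3,4)\,\frac1L\int_0^Le^{iPy}dy+O(L^{-1/3}).\tag{4.4}$$

For fourth moments we use the standard Gaussian integration-by-parts argument [13]. For four centered amplitudes $A_1,\dots,A_4$, Eq. (4.1) gives
$$\langle A_1A_2A_3A_4\rangle=\langle Z_2A_3A_4\rangle+\langle Z_3A_2A_4\rangle+\langle Z_4A_2A_3\rangle .$$
Here $Z_n$ is the right side of Eq. (4.1) for the pair $(A_n,A_1)$, averaged over the independent copy only.

We have $Z_n\lesssim L$, and hence $\langle|A_n|^4\rangle\lesssim L^2$. Since $w$ is integrable, the derivative of $Z_n$ has variation $\lesssim1$ per unit length, so its variance is $\lesssim L$. Wick's rule therefore holds with error $\lesssim L^{3/2}$, and
$$C=C_0^{(1)}\operatorname{sinc}^2\frac{(q-k-q'+k')L}{2}+C_0^{(10)}\operatorname{sinc}^2\frac{(q-k+q'-k')L}{2}+O(L^{-1/3}).\tag{4.5}$$
With $\mathcal A=16\kappa_0^2\,\alpha_0(q)\alpha_0(k)\alpha_0(q')\alpha_0(k')$, the exact envelopes are
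$$C_0^{(1)}=\mathcal A\,|\tau(-q,k;(-q')^*,k'^*)|^2,\qquad C_0^{(10)}=\mathcal A\,|\tau(-q,k;-q',k')|^2.\tag{4.6}$$
The limiting mean intensity is
$$\langle I(q|k)\rangle=4\kappa_0\alpha_0(q)\alpha_0(k)\Lambda(-q,k),\qquad \Lambda(a,b)=\tau(a,b;a^*,b^*).\tag{4.7}$$

## 5. The Singularities of the Envelopes

Consider four regular channels with $P=0$, whose wavenumbers depend linearly on a parameter $\nu$ in a compact interval. A *link* consists of a pair $(n,m)$ from the list below, a direction $\sigma$, and two media $j,j'$. Let $\gamma=(j,\sigma\kappa_j)$ and $\gamma'=(j',\sigma\kappa_{j'})$ carry the stars of $n$ and $m$, respectively. The phase mismatch of the link is
$$Q=s_n\kappa_j+s_m\kappa_{j'}-\sigma(p_n+p_m),\tag{5.1}$$
and its weight is
$$\Gamma=c_\gamma c_{\gamma'}\times\begin{cases}\tau(1,-\gamma;3,-\gamma')\,\tau(2,\gamma;4,\gamma'),&(n,m)=(1,3),\\ \tau(1,-\gamma;4,-\gamma')\,\tau(2,\gamma;3,\gamma'),&(n,m)=(1,4),\\ \tau(1,-\gamma;2,-\gamma')\,\tau(\gamma,\gamma';3,4),&(n,m)=(1,2),\\ \tau(3,-\gamma;4,-\gamma')\,\tau(1,2;\gamma,\gamma'),&(n,m)=(3,4).\end{cases}\tag{5.2}$$
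The first two lines are the exact counterparts of the ladder and crossed terms. The last two are vertex corrections.

We shall prove that $\tau(1,2;3,4)$ is continuously differentiable in $\nu$, and that
$$\boxed{\;\frac{d^2\tau}{d\nu^2}=\sum_{\rm links}\Gamma\Big(\frac{dQ}{d\nu}\Big)^2\Big[\ln|Q|-\frac{i\pi}{2}\operatorname{sgn}Q\Big]+\text{a continuous function of }\nu .\;}\tag{5.3}$$
Links with constant $Q$ are omitted from the sum.

### 5.1 Variation of the cutoff

Let $\ell$ vary by a factor of two with $H$ fixed, and let a dot denote $\ell\,\partial/\partial\ell$. Fix $t$ and $|x|\le4H$. The product $\Pi=J_{12}(x;\xi)J_{34}(0;\xi_t)$ contains four fields $\psi_n(r_n)$, each evaluated on its own profile. Let $\Pi_n$ be this product with $\psi_n(r_n)$ omitted. Since $\dot\psi_n=K\dot G_\ell V\psi_n$,
$$\langle\dot\Pi\rangle=\sum_n\iint\dot G_\ell(\rho,\rho')\,\big\langle\Pi_nK(r_n,d\rho)\;V\psi_n(\rho')\big\rangle\,d\rho'.\tag{5.4}$$
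The kernel $\dot G_\ell=\dot\chi_\ell G_0$ is supported in $\ell\le|y-y'|\le2\ell$.

The mean of $V\psi_n(\rho')$ is proportional to $e^{ip_ny'}$. For this part, the $y'$ integral convolves $\hat G_0$ with a Schwartz kernel of width $1/\ell$ whose moments all vanish. Since channel $n$ is regular, $\hat G_0$ is smooth at the point of evaluation, and the result is $O(\ell^{-3})$. We may therefore replace the average in Eq. (5.4) by the covariance of its two factors.

To bound this covariance, let $f$ be a test function supported in a unit horizontal cell at $y$, with $f$ and $\partial_zf$ bounded. Then $Kf$ and $\partial_zKf$ are $\lesssim w(\cdot-y)$. At a fixed point $r$,
$$D_{x'}(Kf)(r)=vh'\,G(r,\bar x')\,(Kf)(\bar x'),\tag{5.5}$$
where $\bar x'$ is the interface point at $x'$. The same formula holds with $\psi_n$ in place of $Kf$.

Differentiating $h'$, the points $r_n$, or $V$ itself adds local delta-function terms, with $V$ always differentiated under a $z$ integral. All derivative bounds below refer to total variation over unit cells, and so include these terms. We obtain
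$$D_{x'}[\Pi_nKf(r_n)]\lesssim w(y)[w(x')+w(x'-y)],\qquad D_{x''}[V\psi_n(\rho')]\lesssim w(x''-y').$$
By Eq. (4.1), the covariance in Eq. (5.4) is
$$\lesssim w(y)\,[w(y')+w(y-y')].\tag{5.6}$$

It follows that Eq. (5.4) is $O(\ell^{-2})$. Put $d=\ell^{1/8}$. In Sections 5.2 and 5.3 we discard terms that are $O(\ell^{-2}d^{-1/2})$. By Eq. (5.6), we can replace $G_0$ in $\dot G_\ell$ by its leading term (3.2), whose channel we call $\gamma$. We can also discard the region where both $|y|$ and $|y'|$ exceed $d$.

We shall use the densities
$$\mu_{ab}(y)=\int dz\,\psi_aVu_b .$$
They satisfy
$$\langle\mu_{ab}(y)\rangle\propto e^{i(p_a+p_b)y},\qquad \int D_{x}\mu_{ab}(y)\,dy=J_{ab}(x).\tag{5.7}$$
The first relation is stationarity. The second follows from Eq. (5.5) and the symmetry of $G$.

We shall also use a *factorization property*. Consider two products of fields located within $3d$ of two centers that are at least $\ell/2$ apart. Flatten the profile in each product beyond $\ell/5$ from its center. By Section 3.4 this costs $O(\ell^{-1/2})$, and it makes the products independent. Their average therefore factorizes up to $O(\ell^{-1/2})$.

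### 5.2 The region $|y'|\le d$

Here $|y|$ is of order $\ell$ and $\sigma_\gamma=\operatorname{sgn}y$. Insert Eq. (3.3) into $K(r_n,d\rho)=G(r_n,\rho)V\,d\rho$, and call the new channel $\gamma'$. It has $\sigma_{\gamma'}=-\operatorname{sgn}y$. The total error is $O(\ell^{-3/2}\cdot\ell d\cdot\ell^{-7/4})$, which can be discarded.

By factorization, the remaining covariance is
$$\langle\mu_{-\gamma',\gamma}(y)\rangle\;\mathrm{Cov}\big(\Pi_n\psi_{\gamma'}(r_n),\,\mu_{n,-\gamma}(y')\big)+O(\ell^{-1/2}).$$
The first factor is proportional to $e^{is_n(\kappa_j+\kappa_{j'})|y|}$. It multiplies a compactly supported amplitude that is smooth on the scale $\ell$, so its $y$ integral is negligible. This region does not contribute.

### 5.3 The region $|y|\le d$

Here $\sigma_\gamma=-\operatorname{sgn}y'$. We may set $y=0$ in the slowly varying amplitude of $\dot G_\ell$, with relative error $d/\ell$. The contribution is then
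$$\sum_\gamma c_\gamma\int dy'\,|y'|^{-3/2}\dot\chi_\ell(y')\;\mathrm{Cov}\big(\Pi_n\tilde\psi_\gamma,\;\mu_{n,-\gamma}(y')\big),\tag{5.8}$$
where
$$\tilde\psi_\gamma=K(u_\gamma\mathbf 1_{|y|\le d})(r_n)=\psi_\gamma(r_n)+O(d^{-1/2}).$$

Apply Eq. (4.1) to this covariance, with interpolation parameter $t'$. The two derivatives are $\lesssim w(x')$ and $\lesssim w(x''-y')$, and $|x'-x''|\le4H$. Up to an error $O(\ell^{-3/2}d^{-1/2})$ in the covariance, $x''$ lies within $d$ of either $0$ or $y'$.

**(a) $x''$ near $0$.** Equations (3.3) and (5.5) give
$$D_{x''}\mu_{n,-\gamma}(y')=\frac{\chi_\ell(y')}{|y'|^{3/2}}\sum_{\sigma_{\gamma'}=-\sigma_\gamma}c_{\gamma'}\,\mu_{\gamma',-\gamma}(y')\,J_{n,-\gamma'}(x'')+O(\ell^{-7/4}).$$
After factorization, the far factor is $\langle\mu_{\gamma',-\gamma}(y')\rangle\propto e^{is_n(\kappa_j+\kappa_{j'})|y'|}$. The $y'$ integral is again negligible.

**(b) $x''$ near $y'$.** The derivative of $\tilde\psi_\gamma$ is now $O(d\ell^{-3})$ by Eq. (5.5), and can be dropped. Thus $D_{x'}$ acts on one of the other three fields, say $\psi_m$, and
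$$D_{x'}\psi_m(r_m)=\frac{\chi_\ell(y')}{|y'|^{3/2}}\sum_{\sigma_{\gamma'}=\sigma_\gamma}c_{\gamma'}\,\psi_{\gamma'}(r_m)\,J_{m,-\gamma'}(x')+O(\ell^{-7/4}).$$
The average factorizes. Up to $O(d^{-1/2})$, the near factor is $\langle\Pi\rangle$ with $n$ and $m$ replaced by $\gamma$ and $\gamma'$.

Let $t_{nm}=1$ if $n$ and $m$ belong to the same profile, and $t_{nm}=t$ otherwise. Up to $O(d^{-1/2})$, the far factor is
$$Y(y')=t_{nm}\int_0^1dt'\iint dx'dx''\,B(x'-x'')\,\big\langle J_{m,-\gamma'}(x')\,D_{x''}\mu_{n,-\gamma}(y')\big\rangle ,$$
where the two profiles have correlation $t't_{nm}$.

Put $y'=-\sigma X$ with $X>0$ and $\sigma=\sigma_\gamma$. Stationarity gives $Y(y')=e^{iQX}Y(0)$, with $Q$ given by Eq. (5.1). In $Y(0)$, translate $x'$ to the origin. This turns one integral into an integral over the position $y$ of $\mu$, with the phase $e^{i\sigma Qy}$. Dropping that phase costs
$$\lesssim\int w(y)\min(1,|Qy|)\,dy\lesssim|Q|^{1/2}.$$
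Equation (5.7) then gives
$$Y(0)=\int_0^{t_{nm}}T^\ell_{t'}(n,-\gamma;m,-\gamma')\,dt'+O(|Q|^{1/2}).$$

The remaining integral over $X$ satisfies
$$\Big|\int_0^\infty X^{-3}\chi_\ell\dot\chi_\ell\,e^{iQX}dX\Big|\le C\ell^{-2}(1+\ell|Q|)^{-2}.$$
Errors $O(|Q|^{1/2})$ in its coefficient can therefore be discarded. By Eq. (4.3), we may also replace $T^\ell$ by $T$. We arrive at
$$\dot T_t^\ell=\sum_{n\ne m}\sum_{\sigma,j,j'}c_\gamma c_{\gamma'}\,T_t\big|_{n\to\gamma,\,m\to\gamma'}\int_0^{t_{nm}}\!T_{t'}(n,-\gamma;m,-\gamma')\,dt'\int_0^\infty\!\frac{\chi_\ell\dot\chi_\ell}{X^3}e^{iQX}dX+O(\ell^{-2-1/16}).\tag{5.9}$$

### 5.4 Integration over $t$

By stationarity, interchanging the two pairs in $T_{t'}(n,-\gamma;m,-\gamma')$ changes it by at most $C|Q|$. The terms $(n,m)$ and $(m,n)$ in Eq. (5.9) therefore combine, and $2\chi_\ell\dot\chi_\ell$ is the derivative of $\chi_\ell^2$.

For the pairs $\{1,2\}$ and $\{3,4\}$ we have $t_{nm}=1$. Integration over $t$ gives the last two lines of Eq. (5.2).

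Since $P=0$, the pair $\{1,3\}$ with direction $\sigma$ has the same $Q$ as the pair $\{2,4\}$ with direction $-\sigma$. Put $F_t=T_t(1,-\gamma;3,-\gamma')$ and $F'_t=T_t(2,\gamma;4,\gamma')$. These two terms add to
$$\int_0^1dt\Big[F_t'\int_0^tF_{t'}\,dt'+F_t\int_0^tF'_{t'}\,dt'\Big]=\int_0^1F_t\,dt\int_0^1F'_t\,dt .$$
This is the first line of Eq. (5.2). The pairs $\{1,4\}$ and $\{2,3\}$ give the second line in the same way.

Now integrate from $\ell$ to $2\ell$. The accompanying change of $H$ has a negligible effect by Eq. (3.4). Absorbing the factors $H^C$, we obtain
$$\tau^{2\ell}-\tau^\ell=\sum_{\rm links}\Gamma\int_0^\infty\frac{\chi_{2\ell}^2-\chi_\ell^2}{X^3}\,e^{iQX}dX+O(\ell^{-2-1/20}),\tag{5.10}$$
uniformly in $\nu$, with a constant independent of $\ell$.

### 5.5 Differentiation

The $N$th $k$-derivative of $e^{-ikx}G_\ell e^{ikx}$ has norm $\lesssim\ell^{N-1/2}$ on bounded functions. The spare factor $\ell^{-1/2}$ absorbs the accompanying factors $K$ and $V$ when the resolvent is differentiated. For regular channels, $e^{-ikx}u_a$ is smooth in $k$. Hence
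$$|\partial_\nu^N\tau^\ell|\le C_N\ell^{N+1}\quad\text{for every }N.$$

Fix $\nu_0$. For $|\nu-\nu_0|\le1/\ell$, Hölder continuity allows us to replace $\Gamma(\nu)$ by $\Gamma(\nu_0)$ in Eq. (5.10). The resulting remainder $\mathcal E(\nu)$ is smooth, and obeys
$$|\mathcal E|\le C\ell^{-2-1/20},\qquad|\mathcal E^{(N)}|\le C_N\ell^{N+1}.$$
For any $\lambda\le1/\ell$, Taylor's theorem gives the interpolation inequality
$$\lambda|\mathcal E'(\nu_0)|+\lambda^2|\mathcal E''(\nu_0)|\le C_N\big(\sup|\mathcal E|+\lambda^N\sup|\mathcal E^{(N)}|\big).$$
Taking $\lambda=\ell^{-1-1/80}$ and $N=250$ yields $|\mathcal E'(\nu_0)|\le C\ell^{-1}$ and $|\mathcal E''(\nu_0)|\le C\ell^{-1/40}$.

Sum over $\ell=\ell_0,2\ell_0,4\ell_0,\dots$. The series of first derivatives converges uniformly. In the series of second derivatives, the remainders are continuous in $\nu_0$ and uniformly summable. The main terms telescope, for $Q\ne0$, to
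$$-\Gamma\Big(\frac{dQ}{d\nu}\Big)^2\int_0^\infty\frac{1-\chi_{\ell_0}^2}{X}\,e^{iQX}dX .$$
This exponential integral equals $-\ln(-iQ)$ plus an entire function of $Q$. Equation (5.3) follows.

## 6. The Correlation Functions $C^{(1)}$ and $\Xi^{(1)}$

Fix regular $q$ and $k$, and put $q'=q+\nu$ and $k'=k+\nu$. For the channels of $C_0^{(1)}$ in Eq. (4.6), the ladder and crossed links have
$$Q=\kappa_j-\kappa_{j'}-\sigma(q'-q),\qquad Q=\kappa_j-\kappa_{j'}+\sigma(q'+k),$$
respectively. The vertex links have constant $Q$. As long as $q'$ and $k'$ are regular, $C_0^{(1)}$ is therefore twice continuously differentiable except possibly at
$$q'=q,\quad q\pm\Delta,\quad -k,\quad -k\pm\Delta .\tag{6.1}$$
Satellites at differences of guided-mode wavenumbers are known for films [14]. Here they occur without any guided mode.

Suppose $q+k\ne0,\pm\Delta$. At $\nu=0$ the only varying mismatches that vanish are those of the four ladder links with $j=j'$. Their total weight is
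$$M(q,k)=\sum_{j=0,1}\frac{\kappa_j}{2\pi}\sum_{\sigma=\pm}\Lambda\big(-q,(j,-\sigma\kappa_j)\big)\,\Lambda\big(k,(j,\sigma\kappa_j)\big).\tag{6.2}$$
Integrating Eq. (5.3) twice gives, with a real constant $b$,
$$\frac{C_0^{(1)}(\nu)}{C_0^{(1)}(0)}=1+b\nu-\frac{M(q,k)}{\Lambda(-q,k)}\,\nu^2\ln\frac1{|\nu|}+O(\nu^2).\tag{6.3}$$

The normalized envelope is $\Xi_0^{(1)}=C_0^{(1)}/[\langle I(q|k)\rangle\langle I(q'|k')\rangle]$. By Eq. (5.3), its denominator is twice continuously differentiable near $\nu=0$. Since $\Xi_0^{(1)}\le1$ by the Cauchy–Schwarz inequality, its linear term vanishes:
$$\Xi_0^{(1)}=1-\frac{M(q,k)}{\Lambda(-q,k)}\,\nu^2\ln\frac1{|\nu|}+O(\nu^2).\tag{6.4}$$
Because $A_{ab}=A_{ba}$, the reciprocal memory feature at $q'=-k$ is the exact mirror image of this one.

The mean intensity is obtained by putting $q=-k+\nu$ in $\Lambda(-q,k)$. If $2|k|\ne\kappa_0+\kappa_1$, only the crossed links with $j=j'$ are singular at $\nu=0$. They give the enhanced backscattering line shape
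$$\frac{\langle I(-k+\nu|k)\rangle}{\langle I(-k|k)\rangle}=1+b'\nu-\frac{M(-k,k)}{2\Lambda(k,k)}\,\nu^2\ln\frac1{|\nu|}+O(\nu^2).\tag{6.5}$$

By Eq. (4.7), its analogue in transmission, and the continuity of $\tau$, each factor in Eq. (6.2) is the grazing limit of a mean diffuse intensity divided by its kinematic prefactor. Equations (6.3)–(6.5) thus relate independently measurable quantities.

It remains to show that these features never vanish. For any unstarred channels $a$ and $b$, put $U=\int\phi(x)J_{ab}(x)\,dx$. Stationarity and $B=\phi*\phi$ give
$$T_t(a,b;a^*,b^*)=\langle U[\zeta]\,U^*[\zeta_t]\rangle=\sum_{N\ge0}t^N\langle|U_N|^2\rangle ,$$
where $U_N$ are the Wiener–Hermite components of $U$. Hence
$$\Lambda(a,b)=\sum_{N\ge0}\frac{\langle|U_N|^2\rangle}{N+1},$$
which is positive unless $U=0$ almost surely.

By Eq. (3.5), as $\|\zeta\|_\eta\to0$ the quantity $U$ tends to $v\hat\phi(p_a+p_b)/(\beta_a\beta_b)\ne0$. Small values of $\|\zeta\|_\eta$ have positive probability for every $\delta$. Therefore
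$$\Lambda(a,b)>0\ \text{ for all channels},\qquad\text{and so}\qquad M(q,k)>0.\tag{6.6}$$

## 7. The Correlation Functions $C^{(10)}$ and $\Xi^{(10)}$

Now all four channels are unstarred, and $k'=q+q'-k$. As $q'$ varies at fixed $q$ and $k$, the varying mismatches are
$$Q=\kappa_j+\kappa_{j'}+\sigma(q'+q),\qquad Q=\kappa_j+\kappa_{j'}-\sigma(q'-k).$$
Both $|q'+q|$ and $|q'-k|$ are smaller than $2\kappa_0$.

If $\epsilon_1>\epsilon_0$, every propagating channel of reflection is regular and none of these mismatches can vanish. The envelope $C_0^{(10)}$ is then twice continuously differentiable throughout the open range of propagating angles, for any roughness. Both examples of Ref. [4] belong to this case.

The normalized envelope $\Xi_0^{(10)}$ nevertheless inherits the backscattering singularity of its denominator. Let $\nu$ be the displacement of $q'$ from the point $q'=-k'$, so that $q'+k'=2\nu$. If $C_0^{(10)}\ne0$ there, Eq. (5.3) gives
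$$\frac{\Xi_0^{(10)}(\nu)}{\Xi_0^{(10)}(0)}=1+b''\nu+\frac{2M(-k',k')}{\Lambda(k',k')}\,\nu^2\ln\frac1{|\nu|}+O(\nu^2).\tag{7.1}$$
Its sign agrees with the minimum near backscattering noted in Ref. [4].

If $\epsilon_1<\epsilon_0$, the mismatches can vanish. For regular channels, the possible singular points of $C_0^{(10)}$ are
$$|q'+q|\ \text{ or }\ |q'-k|\ \in\ \{2\kappa_1,\ \kappa_0+\kappa_1\}.\tag{7.2}$$

## 8. Results for Weak Roughness

The weights become explicit as $\delta\to0$ at fixed $W$ and fixed contrast. Equations (3.5) and (4.2) give
$$\tau(1,2;3,4)=v^2\delta^2g(p_1+p_2)\prod_{n=1}^4u_n(0,0)+O(\delta^3).$$
For a grazing channel, $u_\gamma(0,0)^2=(-1)^j/v$. For a ladder or crossed link of either envelope, at $Q=0$, it follows that
$$\frac\Gamma\tau=(-1)^{j+j'}\,\vartheta\,\frac{\sqrt{\kappa_j\kappa_{j'}}}{2\pi}\,\delta^2\,\frac{g(q+\sigma\kappa_j)\,g(k+\sigma\kappa_j)}{g(q-k)}+O(\delta^3).\tag{8.1}$$
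Here $\vartheta=1$ for $C^{(1)}$ and $\vartheta=-i$ for $C^{(10)}$. In what follows we take $q$ and $k$ such that the points listed in Eqs. (6.1) and (7.2) are distinct, and consider those points that lie in the regular propagating range.

For $C^{(1)}$, each satellite in Eq. (6.1) receives two negative contributions. The satellites are therefore present for all sufficiently small $\delta$. The curvature tends to $+\infty$ at them, and to $-\infty$ at the memory directions.

The leading coefficient in Eq. (8.1) does not vanish as $\epsilon_1\to\epsilon_0$. In that limit its values at $q'-q=-\Delta,0,\Delta$ approach the ratio $-1:2:-1$, while the spacing $|\Delta|$ tends to zero. Low contrast thus brings the satellites close to the memory direction, but it is not needed for the singularity to exist.

For $C^{(10)}$, the contributions at each point of Eq. (7.2) have the same direction and the same sign, so they do not cancel. Since $\vartheta=-i$, the sign term in Eq. (5.3) produces a nonzero jump in the curvature of $C_0^{(10)}$ at relative order $\delta^2$. For incidence from the denser medium, $C^{(10)}$ is therefore not structureless.

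## 9. Conclusions

We have obtained the singular part of the curvature of the envelopes of $C^{(1)}$ and $C^{(10)}$ for a Gaussian dielectric interface of arbitrary roughness. The result proves the lateral-wave mechanism proposed in Ref. [4] and extends it to every contrast. The memory, reciprocal memory and backscattering features have the form $\nu^2\ln|\nu|$, with strictly positive coefficients fixed by grazing-angle intensities. The same formula yields the satellites of $C^{(1)}$ and a difference between the two sides of incidence for $C^{(10)}$.

These singularities are weak and need not be visible in a plot of the whole envelope. We have not estimated the angular range over which the logarithm dominates the regular quadratic term. The nonvanishing of the satellites and of the $C^{(10)}$ singularities has been shown only for weak roughness. The critical angles themselves, p polarization and two-dimensional surfaces are not treated here.

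## References

1. S. Feng, C. Kane, P. A. Lee, and A. D. Stone, Phys. Rev. Lett. **61**, 834 (1988).
2. V. Malyshkin, A. R. McGurn, T. A. Leskova, A. A. Maradudin, and M. Nieto-Vesperinas, Waves in Random Media **7**, 479 (1997).
3. C. S. West and K. A. O'Donnell, Phys. Rev. B **59**, 2393 (1999).
4. I. Simonsen, A. A. Maradudin, and T. A. Leskova, Proc. SPIE **3784** (1999); arXiv:cond-mat/9908107.
5. T. Tamir, in *Electromagnetic Surface Modes*, ed. A. D. Boardman (Wiley, New York), p. 521.
6. T. Kawanishi, H. Ogura, and Z. L. Wang, Waves in Random Media **7**, 351 (1997).
7. T. A. Leskova, I. Simonsen, and A. A. Maradudin, arXiv:cond-mat/9911001; I. Simonsen, arXiv:cond-mat/0408017.
8. J.-P. Banon, Ø. S. Hetland, and I. Simonsen, arXiv:1804.07507.
9. C. Gomez and K. Sølna, arXiv:2603.17488 and arXiv:2607.18947.
10. G. Bal and A. Nair, arXiv:2402.17107 and arXiv:2510.09402.
11. A. Lechleiter and S. Ritterbusch, IMA J. Appl. Math. **75**, 366 (2010); T. Baden-Riess, Ph.D. thesis, arXiv:1904.04011.
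12. S. Jaffard, Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 461 (1990); K. Gröchenig and A. Klotz, arXiv:1211.2974.
13. C. Houdré and V. Pérez-Abreu, Ann. Probab. **23**, 400 (1995); S. Chatterjee, Probab. Theory Relat. Fields **143**, 1 (2009); I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus* (Cambridge University Press, 2012).
14. V. Freilikher, M. Pustilnik, and I. Yurkevich, Phys. Lett. A **193**, 467 (1994).
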